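\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spherical symmetry and uniqueness of static black holes in $f(R)$-gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regular, static, asymptotically flat vacuum solutions of metric $f(R)$ gravity are classified for every smooth function $f$. If $f'(0)\neq0$, any such solution is Minkowski or Schwarzschild. No sign condition is placed on $f'$, on $f''$ or on the scalaron potential, and spherical symmetry is derived rather than assumed. If $f'(0)=0$, the solutions are exactly the metrics on which $f(R)$ and $f'(R)$ vanish identically. In particular, in an analytic theory no solution with non-constant curvature scalar $R=R(r)$ is a regular asymptotically flat black hole. An exact hairy black hole shows that the result fails if $f$ is only once differentiable at $R=0$.
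\end{abstract}
\maketitle

\section{Introduction}

The accelerated expansion of the Universe has motivated many theories in which the Hilbert--Einstein Lagrangian is replaced by a function $f(R)$ of the Ricci scalar \cite{Star,HS}. Since $R$ is then a dynamical field, an isolated black hole might carry curvature ``hair'' which has no counterpart in General Relativity (GR). In GR the static case is settled by Israel's theorem and its extensions \cite{Israel,BM,Chr}: a regular, static, asymptotically flat vacuum black hole is Schwarzschild.

Capozziello, Stabile and Troisi \cite{CST} studied the spherically symmetric vacuum solutions of $f(R)$ gravity with $R=R(r)$. They argued that these are static and, for $f=R+\Phi(R)$ with $\Phi\ll R$, gave approximate metric potentials in terms of $\Phi$ and $R(r)$. The function $R(r)$ was left undetermined, and so was the question of which such solutions are both regular and asymptotically flat. Related local results are in \cite{MV,NGD}.

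This question has since been answered under restrictions on $f$. Whitt \cite{Whitt} treated $R+\alpha R^2$. Mignemi and Wiltshire \cite{MW} treated spherical solutions, in the Einstein frame, for polynomials with a positive quadratic coefficient. When the Einstein frame exists and its potential $V$ is single valued, the scalar no-hair theorems apply. They require either spherical symmetry and $V\geq0$ \cite{Bek95,Sud}, or a convexity-type condition on $V$ \cite{Bek72,SF}. Ca\~nate \cite{Can} avoided the Einstein frame by an integral argument, valid for a restricted class of $f$. The results of \cite{SF,Can} also cover rotation, which is not considered here.

Three difficulties remain. First, $V$ is multivalued when $f''$ changes sign, as it does in the usual dark energy models. For these, Ca\~nate, Jaime and Salgado \cite{CJS} found numerical evidence against spherical hair. Second, a regular solution can cross a surface $f'=0$, where the Einstein frame is singular \cite{BC}. Third, without spherical symmetry even the case $V\geq0$ was left open by Heusler \cite{Heu}.

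In this paper we overcome all three for $f(R)$ gravity. We show that \emph{Israel's theorem holds for a smooth $f$ with $f(0)=0$ if and only if $f'(0)\neq0$}. The main observation is that the gradient of $f'(R)$ vanishes wherever $R$ reaches an inflection point of $f$. This is the boundary condition needed for a gradient bound of the type found by Modica \cite{Modica} in Euclidean space, and that bound is incompatible with a non-zero field decaying at infinity.

The paper is arranged as follows. Sec.~II contains the field equations and the definition of a regular static solution. In Sec.~III we treat the theories for which the behavior at infinity already decides the question. In Sec.~IV we exclude zeros of $f'$ at negative curvature. Sec.~V contains the gradient bound and the main result. In Sec.~VI we return to the solutions with $R=R(r)$ and work out examples. Sec.~VII gives the conclusions.

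\section{Static symmetry}

We work in four dimensions, with signature $(-+++)$ and $R>0$ for de Sitter space. The function $f$ is smooth on an open interval containing $0$ and all the values taken by $R$. We put
\begin{equation}
F=f'(R),\qquad U=RF-f(R).
\end{equation}
The vacuum field equations and their trace are
\begin{gather}
FR_{\mu\nu}-\tfrac12 fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=0,\label{fe}\\
3\Box F=2f-RF=RF-2U.\label{tr}
\end{gather}
Eliminating $\Box F$, and differentiating $U$, we get
\begin{equation}\label{lin}
\nabla_\mu\nabla_\nu F=FR_{\mu\nu}-\tfrac16(RF+U)g_{\mu\nu},\qquad dU=R\,dF.
\end{equation}
Along any curve this is a homogeneous linear ODE system for $(F,dF,U)$. Moreover, at a point where $f'(R)=f''(R)=0$ we have $F=0$, $dF=0$ and $f'''\,dR\otimes dR=-Ug/6$. The left side has rank at most one, so $U=0$ there. We thus have the following property.

\medskip\noindent
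{\bf (A)} \emph{On a connected solution, $F\equiv U\equiv0$ if $F$, $dF$ and $U$ vanish at one point. This happens, in particular, if $R$ takes a value at which $f'=f''=0$.}
\medskip

Let $\bar\Sigma$ be a connected three-manifold with interior $\Sigma$ and compact, possibly empty, boundary $\partial\Sigma$. Let $g$ be a Lorentzian metric on $\mathbb R_v\times\bar\Sigma$, smooth up to the boundary, with Killing field $K=\partial_v$ and spacelike slices $v=$ const. We call it a \emph{regular static exterior} if the following hold.
\begin{enumerate}
\item Over $\Sigma$,
\begin{equation}\label{static}
g=-N^2dt^2+h,\qquad N>0,
\end{equation}
where $N$, $h$ and $t-v$ are defined on $\Sigma$, and $t=v$ outside a compact set.
\item $\mathbb R\times\partial\Sigma$ is a null hypersurface on which $K$ is null.
\item $\bar\Sigma$ is the union of a compact set and of a finite, non-zero number of asymptotically flat ends. Each end has coordinates $x^i$, with $r=|x|$ large, in which
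\begin{equation}\label{af}
|\partial^j(h_{ab}-\delta_{ab})|+|\partial^j(N-N_\infty)|=O(r^{-\tau-j}),\qquad 0\leq j\leq4,
\end{equation}
for constants $N_\infty>0$ and $\tau>1/2$.
\end{enumerate}
The horizon may be disconnected and may have degenerate components. Solitons and wormholes are included. We shall use the uniqueness theorem of GR in this form: \emph{a Ricci-flat regular static exterior is Minkowski space if $\partial\Sigma=\emptyset$, and otherwise $\mathbb R\times\Sigma$ is the region $r>2m>0$ of Schwarzschild space}. See \cite{And} for the first case, and Theorem 1.1 and Corollary 1.2 of \cite{Chr} for the second.

We identify $K$-invariant functions, such as $R$, $F$, $U$ and $N^2=-g(K,K)$, with functions on $\bar\Sigma$. On $\Sigma$ they satisfy $\nabla u\cdot\nabla w=h^{-1}(du,dw)$ and $\Box u=N^{-1}{\rm div}_h(N\nabla u)$, so $\Box$ acts on them as an elliptic operator.

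The second derivative test also holds at the horizon. Take coordinates $(x,y^A)$ on $\bar\Sigma$, with $x\geq0$ and $\partial\Sigma=\{x=0\}$. At $x=0$ the normal $\nabla x$ is parallel to $K$, so $g^{xx}=g^{xA}=0$. Hence $\Box x=\partial_xg^{xx}$ there, and this is non-negative because $g^{xx}>0$ for $x>0$. The matrix $g^{AB}$ is non-negative by continuity. At a boundary maximum of $u$ we have $\partial_Au=0$ and $\partial_xu\leq0$, so that $\Box u=g^{AB}\partial_A\partial_Bu+(\Box x)\partial_xu\leq0$. This gives:

\medskip\noindent
{\bf (B)} \emph{At a local maximum of $u$ on $\bar\Sigma$, horizon included, $\Box u\leq0$ and $\nabla u\cdot\nabla w=0$ for every smooth $w$ on $\bar\Sigma$. The same holds for the metric $Fg$ wherever $F>0$.}
\medskip

Finally, we need an identity for the lapse. Since $R^t{}_t=-\Delta_hN/N$ and $\nabla^t\nabla_tF=\nabla N\cdot\nabla F/N$, the $tt$ component of (\ref{fe}) is ${\rm div}_h(F\nabla N)=N(\Box F-f/2)$. We add twice this equation to ${\rm div}_h(N\nabla F)=N\Box F$ and use (\ref{tr}). The result is
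\begin{equation}\label{lapse}
{\rm div}_h\!\left[N^{-1}\nabla(N^2F)\right]=-NU .
\end{equation}

\section{The Ricci curvature scalar at spatial infinity}

In this section $g$ is any solution of the form (\ref{static}), with $\Sigma$ connected, which has an end satisfying (\ref{af}). Nothing is assumed about the rest of $\Sigma$. In the end,
\begin{equation}\label{decay}
R_{\mu\nu}=O(r^{-2-\tau}),\qquad \partial^jR=O(r^{-2-\tau-j}),\quad j\leq2 .
\end{equation}
Letting $r\to\infty$ in (\ref{tr}) gives $f(0)=0$. The analysis now depends on the next two Taylor coefficients of $f$. The letter $C$ denotes positive constants.

\subsection{The case $f'(0)=0$}

By (\ref{decay}), the quantity $|F|+r|\nabla F|+r^2|U|$ tends to zero at infinity. Let $S$ be its supremum over $r\geq r_0$. The slices $t=$ const are totally geodesic, so the first equation in (\ref{lin}) gives the Hessian of $F$ with respect to $h$. Integrating (\ref{lin}) from infinity along coordinate rays, we find in turn
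\begin{equation}
|U|\leq CSr^{-2-\tau},\qquad|\nabla F|\leq CSr^{-1-\tau},\qquad|F|\leq CSr^{-\tau}
\end{equation}
for $r\geq r_0$, with $C$ independent of large $r_0$. Hence $S\leq3Cr_0^{-\tau}S$, and $S=0$ for large $r_0$. By (A), $f(R)$ and $f'(R)$ vanish everywhere. Conversely, any metric with this property solves (\ref{fe}).

When $f'(0)\neq0$ we can divide $f$ by this constant without changing (\ref{fe}). In all the remaining cases we therefore take
\begin{equation}\label{norm}
f(0)=0,\qquad f'(0)=1 .
\end{equation}

\subsection{The case $f''(0)=0$}

The trace equation is $3f''\Box R+3f'''|\nabla R|^2=R+O(R^2)$, and now $f''=O(R)$. Wherever $|R|$ and $|\Box R|$ are small enough, it implies $|R|\leq C|\nabla R|^2$. In a chart with bounded $h^{ab}$, the function $w=|R|^{1/2}$ then satisfies $|\partial w|\geq2c$ wherever $w>0$, for a constant $c>0$.

Suppose that this holds on the closed coordinate ball $B(p,\rho)$ and that $R(p)\neq0$. The function $w(x)-c|x-p|$ has a positive maximum on the ball. At an interior maximum, $x=p$ included, we would have $|\partial w|\leq c$. The maximum therefore lies on the boundary, and
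\begin{equation}\label{growth}
R(p)\neq0\quad\Longrightarrow\quad\max_{B(p,\rho)}|R|\geq c^2\rho^2 .
\end{equation}
Apply this to unit balls far out in the end. Since $R\to0$, we find $R=0$ for large $r$.

Let $Z$ be the interior of $\{R=0\}$, and let $p_0\in\Sigma$ lie in its closure. Then $R$ and its first two derivatives vanish at $p_0$, so $|R|=o(\rho^2)$ on $B(p_0,2\rho)$. By (\ref{growth}), $R=0$ on $B(p_0,\rho)$ for small $\rho$. Thus $Z$ is non-empty, open and closed, and $R\equiv0$.

\subsection{The case $f''(0)<0$}

Whenever $f''(0)\neq0$, $R$ is a smooth function of $\psi=F-1$ near $R=0$. Eq.~(\ref{tr}) becomes
\begin{equation}\label{psi}
\Box\psi+q(\psi)\psi=0,\qquad q(0)=-\frac1{3f''(0)},
\end{equation}
with $q$ smooth. A solution of a linear second order elliptic equation with smooth coefficients, on a connected domain, vanishes identically if it vanishes on an open subset \cite{Aron}. So the set $Z$ is again closed, and we obtain:

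\medskip\noindent
{\bf (C)} \emph{If $f''(0)\neq0$ and $R=0$ on a non-empty open set, then $R\equiv0$.}
\medskip

Now let $q(0)=k^2$ with $k>0$. We show that $\psi=0$ for large $r$ by Kato's method \cite{Kato}. We give the details because the metric is a long range perturbation of the flat one.

Identify the spheres $S_r$ by the flow of $\nabla r/|\nabla r|^2$, and denote the derivative along this flow by a dot. Then $h=|\nabla r|^{-2}dr^2+\gamma_r$. On $S_r$ put $d\mu=N|\nabla r|\,dA_{\gamma}$ and $|Dw|^2=|\nabla r|^{-2}|dw|^2_\gamma$. Let $L$ be the symmetric operator with $\int wLw\,d\mu=-\int|Dw|^2d\mu$, and let $H$ be the logarithmic derivative of $d\mu$. Eq.~(\ref{psi}) reads
\begin{equation}
\ddot\psi+H\dot\psi+L\psi+Q\psi=0,\qquad Q=q(\psi)/|\nabla r|^2 .
\end{equation}
From (\ref{af}) and (\ref{decay}),
\begin{equation}
H=2/r+O(r^{-1-\tau}),\qquad Q=k^2+O(r^{-\tau}),\qquad\dot Q=O(r^{-1-\tau}).
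\end{equation}
In flat space the quadratic form $|D\cdot|^2d\mu$ is independent of $r$. Here its derivative is bounded by $\beta r^{-1-\tau}|D\cdot|^2d\mu$, for a constant $\beta>0$.

For parameters $\ell\geq1$ and $0\leq\epsilon\leq k/2$ define
\begin{gather}
\eta=r^{-1}-r^{-3/2},\qquad p=\ell\eta,\qquad w=e^{\int p\,dr}\psi,\qquad Y=Q+p^2-\epsilon/r,\\
E_{\ell,\epsilon}(r)=\int_{S_r}\left(\dot w^2-|Dw|^2+Yw^2\right)d\mu .
\end{gather}
The equation for $w$ is $\ddot w+Lw+Yw=(2p-H)\dot w+(\dot p+Hp-\epsilon/r)w$. It gives
\begin{multline}\label{kato}
\dot E_{\ell,\epsilon}-\beta r^{-1-\tau}E_{\ell,\epsilon}\geq\int_{S_r}\Big\{(4p-H-\beta r^{-1-\tau})\dot w^2+2(\dot p+Hp-\epsilon/r)w\dot w\\
+\big[\dot Y+(H-\beta r^{-1-\tau})Y\big]w^2\Big\}d\mu .
\end{multline}
We have $2p\dot p+2p^2/r=\ell^2\eta r^{-5/2}$, which dominates $r^{-1-\tau}p^2$ because $\tau>1/2$. So there is an $r_1$, independent of $\ell$ and $\epsilon$, such that for $r\geq r_1$ the integrand is at least
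\begin{equation}
\frac\ell r\dot w^2-\Big(\frac kr+\frac{4\ell}{r^2}\Big)|w\dot w|+\Big(\frac{k^2}r+\frac{\ell^2}{2r^{7/2}}\Big)w^2
\ \geq\ \Big(\frac{k^2}{2r}+\frac{\ell^2}{2r^{7/2}}-\frac{8\ell}{r^3}\Big)w^2 .
\end{equation}
The last bracket is at least $\ell(kr^{-9/4}-8r^{-3})$, which is positive once $r_1$ is large. Hence, if $E_{\ell,\epsilon}$ is positive at some $r\geq r_1$, it increases from there on. By (\ref{decay}) we have $E_{1,0}=O(r^{-2\tau})$, and so $E_{1,0}\leq0$ for all $r\geq r_1$.

Suppose that $\psi\not\equiv0$ on some $S_{r_2}$ with $r_2\geq r_1$. For large $\ell$, $E_{\ell,k/2}$ is positive at $r_2$, and so for all $r\geq r_2$. Divide $E_{\ell,k/2}$ and $E_{1,0}$ by their respective factors $e^{2\int p\,dr}$ and subtract. This gives
\begin{equation}\label{kato2}
2(\ell-1)\eta\int_{S_r}\psi\dot\psi\,d\mu+\Big[2(\ell^2-1)\eta^2-\frac k{2r}\Big]\int_{S_r}\psi^2d\mu>0,\qquad r\geq r_2 .
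\end{equation}
The square bracket is negative for large $r$. Also $\int\psi^2d\mu\to0$, so its derivative $\int(2\psi\dot\psi+H\psi^2)d\mu$ is non-positive at arbitrarily large radii. Since $H>0$, we have $\int\psi\dot\psi\,d\mu\leq0$ at those radii, which contradicts (\ref{kato2}). Thus $\psi=0$ for $r\geq r_1$, and $R\equiv0$ by (C).

\section{Solutions crossing a zero of $f'(R)$}

For $f''(0)>0$ there are asymptotically flat ends on which $R$ has a Yukawa tail (see, e.g., \cite{Zhd}), so the argument has to be global. From now on $g$ is a regular static exterior and (\ref{norm}) holds. We first show that $F$ cannot vanish at negative curvature.

Let $R_*=\inf R$. We may assume $R_*<0$. Since $R\to0$ at infinity, $R$ then takes every value in $[R_*,0)$. By (A), the zeros of $f'$ in $[R_*,0]$ are simple, and hence finite in number. Suppose that there is at least one, and call them $z_1>\dots>z_n$. Since $f'>0$ on $(z_1,0]$, we have $f(z_1)<0$. We are going to prove the implication
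\begin{equation}\label{ind}
(-1)^jf(z_j)>0\quad\Longrightarrow\quad j<n\ \text{ and }\ (-1)^{j+1}f(z_{j+1})>0 .
\end{equation}
Starting from $j=1$, it leads to a contradiction at $j=n$.

Put $\sigma=(-1)^j$ and assume $\sigma f(z_j)>0$. As the zeros are simple, $\sigma f'>0$ just below $z_j$, and $\sigma f''(z_j)<0$. If $z_j=R_*$, then at a minimum of $R$ property (B) gives $\Box R\geq0$ and $|\nabla R|^2=0$. The trace equation there is $3f''(z_j)\Box R=2f(z_j)$, which is incompatible with these signs. Therefore $z_j>R_*$.

Define
\begin{equation}
\mathcal D=\{z_{j+1}<R<z_j\}\ \text{ if }j<n,\qquad\mathcal D=\{R<z_n\}\ \text{ if }j=n .
\end{equation}
This is a non-empty open subset of $\bar\Sigma$ with compact closure, and $\sigma F>0$ on it. On its frontier in $\bar\Sigma$ we have $F=0$ and $U=-f$. If the conclusion of (\ref{ind}) is false, then $\sigma U\leq0$ on the whole frontier.

In that case $\sigma U\leq0$ throughout $\mathcal D$. Indeed, at a positive maximum of $\sigma U$, property (B) gives $0=\nabla U\cdot\nabla R=R\,\nabla F\cdot\nabla R$. Since $R<0$ in $\mathcal D$, Eqs.~(\ref{tr}) and (\ref{lin}) give at that point
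\begin{equation}
\Box(\sigma U)=\sigma R\,\Box F=\tfrac13\left(R^2\,\sigma F+2|R|\,\sigma U\right)>0,
\end{equation}
which contradicts (B).

Now consider $\sigma N^2F$. It is positive in $\mathcal D\cap\Sigma$, and it vanishes on the frontier of $\mathcal D$ and on the horizon. The set where it attains its maximum over $\bar{\mathcal D}$ is thus a compact subset of $\mathcal D\cap\Sigma$. By (\ref{lapse}),
\begin{equation}
{\rm div}_h\!\left[N^{-1}\nabla(\sigma N^2F)\right]=-N\sigma U\geq0\quad\text{in }\mathcal D\cap\Sigma,
\end{equation}
so the strong maximum principle shows that this set is also open. That is impossible, because $\bar\Sigma$ is connected and not compact. This proves (\ref{ind}), and we conclude:

\medskip\noindent
{\bf (D)} \emph{On a regular static exterior satisfying (\ref{fe}) and (\ref{norm}), $F>0$ wherever $R\leq0$.}

\section{Solutions with a massive scalar mode}

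Let $f''(0)>0$. Let $I$ be the largest open interval containing $0$ on which $f'>0$ and $f''>0$, and let $\mathcal O=\{R\in I\}\subset\bar\Sigma$. This open set contains the far part of each end.

On the frontier of $\mathcal O$, $R$ is an endpoint of $I$. There $F>0$: by convexity if the endpoint is positive, and by (D) if it is negative. The endpoint must therefore be a zero of $f''$, so that
\begin{equation}\label{front}
F>0\quad\text{and}\quad dF=f''dR=0\qquad\text{on the frontier of }\mathcal O .
\end{equation}
No further information about the solution outside $\mathcal O$ will be needed.

On $\mathcal O$ we can use the Einstein frame \cite{Whitt},
\begin{equation}
\tilde g=Fg,\qquad\phi=\sqrt{3/2}\,\ln F,\qquad V=\frac U{2F^2}.
\end{equation}
Here $V$ is a smooth function of $\phi$, and the field equations become
\begin{equation}\label{ef}
\tilde R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+V\tilde g_{\mu\nu},\qquad\tilde\Box\phi=V'(\phi).
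\end{equation}
Since $dU/dR=Rf''$ and $U=0$ at $R=0$, we have on $\mathcal O$
\begin{equation}\label{pot}
V\geq0,\qquad V=\frac{\phi^2}{6f''(0)}+O(\phi^3).
\end{equation}
In the rest of this section, derivatives and norms refer to $\tilde g$.

Following Modica \cite{Modica}, consider
\begin{equation}
P=\tfrac12|\nabla\phi|^2-V(\phi).
\end{equation}
Bochner's formula, which Reiris \cite{Rei} also used for static scalar fields, gives with (\ref{ef})
\begin{equation}
\tilde\Box P=\nabla_\mu\nabla_\nu\phi\,\nabla^\mu\nabla^\nu\phi-V'^2+|\nabla\phi|^4+V|\nabla\phi|^2 .
\end{equation}
By staticity the mixed time--space components of the Hessian vanish, so the first term is a sum of squares. Where $|\nabla\phi|>0$, one of these is the square of
\begin{equation}
\frac{\nabla^\mu\phi\nabla^\nu\phi\,\nabla_\mu\nabla_\nu\phi}{|\nabla\phi|^2}=V'+\frac{\nabla P\cdot\nabla\phi}{|\nabla\phi|^2}.
\end{equation}
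Therefore
\begin{equation}\label{boch}
\tilde\Box P\geq2V'\,\frac{\nabla P\cdot\nabla\phi}{|\nabla\phi|^2}+|\nabla\phi|^4+V|\nabla\phi|^2 .
\end{equation}
By continuity this also holds at horizon points of $\mathcal O$ where $|\nabla\phi|>0$.

We have $P\leq\frac12|\nabla\phi|^2$. The right side tends to zero at infinity and, by (\ref{front}), at the frontier of $\mathcal O$. If $P$ were positive somewhere, it would therefore attain a positive maximum in $\mathcal O$, at a point with $|\nabla\phi|>0$. There (B) and (\ref{boch}) would give $0\geq\tilde\Box P\geq|\nabla\phi|^4>0$. Hence
\begin{equation}\label{modica}
|\nabla\phi|^2\leq2V(\phi)\qquad\text{on }\mathcal O .
\end{equation}

We now show that (\ref{modica}) excludes a Yukawa tail. In one end choose $r_0$ so large that the region $r\geq r_0$ lies in $\mathcal O$ and that, in this region,
\begin{equation}
\tilde\Box\,r^{-1/2}=-\tfrac14r^{-5/2}(1+o(1))<0 .
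\end{equation}
We also require $|\phi|\leq\phi_0$ there, where $\phi_0$ is such that $0<V(s)\leq Cs^2$ and $sV'(s)>0$ for $0<|s|\leq\phi_0$. By (\ref{modica}), $|\nabla\phi|\leq C|\phi|$. So, for $r\geq r_0$, either $\phi$ vanishes identically or it has no zero.

In the second case we may take $\phi>0$, changing the sign of the variable $\phi$ if necessary. Define
\begin{equation}
u=\int_\phi^{\phi_0}\frac{ds}{\sqrt{2V(s)}}\geq0 .
\end{equation}
Then $u\to+\infty$ as $r\to\infty$, while (\ref{ef}) and (\ref{modica}) give
\begin{equation}
\tilde\Box u=\frac{V'(\phi)\left(|\nabla\phi|^2-2V\right)}{(2V)^{3/2}}\leq0 .
\end{equation}
For any $\varepsilon>0$, the function $\varepsilon u+r^{-1/2}$ is thus strictly superharmonic and tends to $+\infty$. Its minimum lies on $r=r_0$, so $\varepsilon u+r^{-1/2}\geq r_0^{-1/2}$. Letting $\varepsilon\to0$ at a point with $r>r_0$ gives a contradiction. Hence $\phi=0$ for $r\geq r_0$, and $R\equiv0$ by (C).

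Together with Sec.~III, this proves $R\equiv0$ whenever $f'(0)\neq0$. Eq.~(\ref{fe}) then reduces to $R_{\mu\nu}=0$, and the uniqueness theorem quoted in Sec.~II applies. We have reached the main result.

\medskip\noindent
{\bf Theorem.} \emph{Let $f$ be any smooth function, and let $g$ be a regular static exterior solving (\ref{fe}). Then $f(0)=0$, and the following hold.}
\begin{enumerate}
\item \emph{If $f'(0)\neq0$, then $g$ is the Minkowski metric when there is no horizon, and the Schwarzschild metric otherwise.}
\item \emph{If $f'(0)=0$, then $f(R)\equiv f'(R)\equiv0$. In particular $R\equiv0$, unless $f$ vanishes identically on an interval with endpoint $0$. Conversely, every metric with $f(R)\equiv f'(R)\equiv0$ is a solution.}
\end{enumerate}

In the second case uniqueness does fail. The Reissner--Nordstr\"om metrics and the non-spherical Majumdar--Papapetrou metrics have $R\equiv0$, so they solve (\ref{fe}).

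The proof of (\ref{modica}) and the argument after it apply unchanged, with $\mathcal O=\bar\Sigma$, to a minimally coupled scalar field in GR. Let a regular static exterior and a static field $\phi$ solve (\ref{ef}), with $\phi$ and $\partial\phi$ tending to zero at infinity. Let $V\geq0$ be smooth, with $V(0)=0$ and $sV'(s)>0$ for small $s\neq0$. Then $\phi=0$ near infinity, and $\phi\equiv0$ by unique continuation. This answers the question of \cite{Heu} for a single field with such a minimum, whatever the shape of $V\geq0$ elsewhere.

\section{Solutions with radial dependence of the curvature scalar}

Let us return to the class studied in \cite{CST},
\begin{equation}\label{sph}
ds^2=-A(t,r)dt^2+B(t,r)dr^2+r^2d\Omega^2,\qquad A,B>0,\qquad R=R(r),
\end{equation}
on a coordinate rectangle. For completeness we supply the details of the staticity argument given there. The $tr$ component of (\ref{fe}), and the difference of the mixed $tt$ and $rr$ components, are
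\begin{equation}\label{s1}
(2F+rF_{,r})\,B_{,t}=0,\qquad(2F+rF_{,r})\,(\ln AB)_{,r}=2rF_{,rr}.
\end{equation}
If $2F+rF_{,r}$ vanishes on an interval, then $F\propto r^{-2}$ and $F_{,rr}=0$ there. This forces $F=0$ on the interval, and then $F\equiv0$ by (\ref{lin}) and (A). Apart from this degenerate case, $2F+rF_{,r}\neq0$ on a dense set. Then $B_{,t}=(\ln A)_{,tr}=0$, and the metric is static after a redefinition of $t$.

Suppose now that $f'(0)\neq0$, and that this static metric is defined for $r>r_0$ and is asymptotically flat. The previous sections give a global form of the Birkhoff theorem:
\begin{itemize}
\item \emph{If $f''(0)/f'(0)\leq0$, the metric is Schwarzschild, with some real mass, for all $r>r_0$.} No condition on the interior is needed.
\item \emph{If $f''(0)/f'(0)>0$ and $R(r)\not\equiv0$, the metric is not an end of any regular static exterior solving (\ref{fe}).} Its static vacuum continuation cannot reach a regular center, a regular horizon or a second asymptotically flat region.
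\end{itemize}
Table~\ref{models} shows which argument applies to some common Lagrangians, including dark energy models of the kind studied numerically in \cite{CJS}.

\begin{table}[h]
\begin{tabular}{|l|c|c|l|}
\hline
$f(R)$ & $f''(0)/f'(0)$ & Section & Static black holes\\
\hline
$R+\alpha R^2+\sum_{n\geq3}\alpha_nR^n$, $\alpha>0$ & $2\alpha$ & IV, V & Schwarzschild\\
$R+\alpha R^2+\sum_{n\geq3}\alpha_nR^n$, $\alpha\leq0$ & $2\alpha$ & III B, III C & Schwarzschild\\
$R/(\xi+R)$, $\xi\neq0$ & $-2/\xi$ & III C or IV, V & Schwarzschild\\
$R+\lambda R_s[(1+R^2/R_s^2)^{-n}-1]$ \cite{Star} & $-2n\lambda/R_s$ & III C & Schwarzschild\\
$R-\lambda R_sR^2/(R_s^2+R^2)$ \cite{HS} & $-2\lambda/R_s$ & III C & Schwarzschild\\
$R-\lambda R_sR^n/(R_s^n+R^n)$, $n\geq3$ \cite{HS} & $0$ & III B & Schwarzschild\\
$R^n$, $n\geq2$ & undefined & III A & all those with $R\equiv0$\\
\hline
\end{tabular}
\caption{\label{models}Regular, static, asymptotically flat black holes of some $f(R)$ models. Here $n$ is a positive integer and $\lambda,R_s>0$.}
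\end{table}

Some regularity of $f$ at $R=0$ is essential. To show this we use the reconstruction method of \cite{MV}, in which $F(r)$ is prescribed; profiles with power-law tails were also considered in \cite{NN}. For a static metric (\ref{sph}), the trace-free part of (\ref{fe}) consists of (\ref{s1}) and
\begin{equation}\label{s2}
\left[\frac{Fr^4}{\sqrt{AB}}\Big(\frac A{r^2}\Big)_{,r}\right]_{,r}=-2F\sqrt{AB}.
\end{equation}
For any $a,m>0$ and $r>a$, take
\begin{equation}\label{ex}
F=\sqrt{1-\frac ar},\qquad A=1-6m\sum_{n\geq0}\frac{a^n}{(n+3)\,r^{n+1}},\qquad B=\frac1{F^2A}.
\end{equation}
Both sides of the second equation in (\ref{s1}) equal $-2a/(r^2F)-a^2/(2r^3F^3)$. The bracket in (\ref{s2}) equals $6m-2(r-a)$, so that equation holds too. The function $A$ increases from $-\infty$ to $1$ and has one simple zero $r_h>a$. This is a regular horizon, since in advanced time the metric is $-A\,dv^2+2F^{-1}dv\,dr+r^2d\Omega^2$.

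With $b=A/r^2$, the curvature scalar is
\begin{equation}
R=\frac4{r^2}-\Big(4r-\frac{9a}2\Big)b_{,r}-\Big(12-\frac{9a}r\Big)b
=3m\sum_{n\geq1}\frac{n(n+11)}{(n+2)(n+3)}\,\frac{a^n}{r^{n+3}} .
\end{equation}
All the coefficients are positive, so $r\mapsto R$ is a diffeomorphism of $(a,\infty)$ onto $(0,\infty)$. We can therefore define $f(R)=\int_0^RF\,dR$ for $R>0$, and $f(R)=R$ for $R\leq0$.

It remains to check the trace. We know that $FR_{\mu\nu}-\nabla_\mu\nabla_\nu F=\chi g_{\mu\nu}$ for some function $\chi$. Taking the divergence gives $d\chi=\frac12F\,dR-d\Box F$. Hence $\chi-f/2+\Box F$ is constant, and it vanishes at infinity. So (\ref{fe}) holds.

Thus (\ref{ex}) is an exact, asymptotically flat black hole with non-constant $R(r)$. Its Lagrangian is $C^1$, is smooth for $R\neq0$, and has $f'>0$ and $f'(0)=1$. It escapes the theorem only because $f(R)-R$ behaves as a negative multiple of $R^{5/4}$ for $R\to0^+$.

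\section{Conclusions}

We have determined the regular, static, asymptotically flat vacuum solutions of every smooth $f(R)$ theory. The answer depends on $f$ essentially only through $f(0)$ and $f'(0)$. If $f(0)\neq0$ there are no solutions. If $f(0)=0\neq f'(0)$ they are those of GR, so there are no static hairy black holes, multiple black holes, solitons or wormholes. If $f(0)=f'(0)=0$, every scalar-flat metric is a solution.

The conditions $f'>0$, $f''>0$ and $V\geq0$ are therefore not needed for static uniqueness. For the solutions with $R=R(r)$ of an analytic theory $f\not\equiv0$, regularity and asymptotic flatness leave only $R=0$. Hair becomes possible for Lagrangians which are not smooth at zero curvature, as (\ref{ex}) shows.

Our results do not cover rotating black holes, for which the Hessian term in Bochner's formula is no longer a sum of squares. Nor do they cover de Sitter or anti-de Sitter asymptotics, or matter sources, outside which a Yukawa tail is allowed when $f''(0)/f'(0)>0$.

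\end{document}
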